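\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Beta random walk and Gaudin's gas]{The Beta random walk and multiplicative statistics of Gaudin's gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
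A random walk in a centered space-time random environment ends to the right of its starting point with quenched probability close to $1/2$. We determine how rare the environments are in which this probability falls below $\ee^{-L}$. For $2n$ steps of the $\mathrm{Beta}(\alpha,\alpha)$ random walk, with any $\alpha>0$, they have probability $\exp(-(1+o(1))\,n^2\Phi_\alpha(L/n))$, uniformly over all $L\gg\log n$, and $\Phi_\alpha$ is explicit. For $L$ of order $n$ this is a large deviation principle of speed $n^2$. For $\log n\ll L\ll n$ the exponent reduces to $\frac{4\alpha}{3\pi}\sqrt n\,L^{3/2}$, the tail predicted by macroscopic fluctuation theory. For the uniform environment we also obtain the speed $n^2$ large deviations in every direction.

We identify a Laplace transform attached to the walk with a multiplicative statistic of Gaudin's determinantal gas. The density of the deformed gas satisfies a mean-field equation pointwise, up to a logarithmic error. A maximum principle then compares it with the solution of an obstacle problem, which we find in closed form.
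\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Random walks in space-time random environments describe diffusion in a medium that is itself fluctuating. Each site of $\Z$ receives at each time an independent number $B\in(0,1)$, and a walker $X_t$ standing there steps right with probability $B$ and left otherwise. Probabilities computed in a fixed environment are called \emph{quenched} and are denoted by $\mathsf P$. They are random variables under the law $\P$ of the environment.

The \emph{Beta random walk} of Barraquand and Corwin \cite{BC} is the exactly solvable member of this family. We consider its symmetric version, in which $B$ has the $\mathrm{Beta}(\alpha,\alpha)$ distribution. The case $\alpha=1$ is the uniform environment. The quenched law of the walker then evolves like the energy in a discrete time version of the Kipnis--Marchioro--Presutti (KMP) model of heat conduction \cite{KMP}.

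Typical environments are well understood. The walk obeys a quenched central limit theorem \cite{RS}, so $\mathsf P(X_t>0)\to1/2$. For $0<x<1$ the probability $\mathsf P(X_t>xt)$ decays exponentially at a deterministic rate \cite{RSY}. Tracy--Widom corrections to this decay were found in \cite{BC} and extended in \cite{OPR,Kor}, which places the model in the Kardar--Parisi--Zhang (KPZ) class; see also \cite{BRS,BLD}.

Our subject is the atypical environments. How unlikely is a medium that makes it almost impossible for the walker to end on the right? Set
\begin{equation}\label{eq:Phi}
\Phi_\alpha(s)=\frac1\pi\int_0^s\ \inf_{c>0}\left\{cy+\int_0^\infty\log\left(1+\frac{\alpha^2}{(x+c\coth\pi x)^2}\right)\dd x\right\}\dd y .
\end{equation}
Our first result gives the answer at the exponential scale.

\begin{mainthm}\label{main:LD}
For every $\alpha>0$ and $s>0$,
$$
\lim_{n\to\infty}\frac1{n^2}\log\P\left(\mathsf P(X_{2n}>0)\le\ee^{-sn}\right)=-\Phi_\alpha(s).
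$$
\end{mainthm}

The second covers the scales below it.

\begin{mainthm}\label{main:MD}
Let $\alpha>0$, and let $L=L(n)$ satisfy $L/\log n\to\infty$ and $L/n\to0$. Then
$$
\P\left(\mathsf P(X_{2n}>0)\le\ee^{-L}\right)=\exp\left(-(1+o(1))\frac{4\alpha}{3\pi}\sqrt n\,L^{3/2}\right).
$$
\end{mainthm}

Both are cases of one uniform estimate with a quantitative error term, Theorem~\ref{thm:tail}. For $\alpha=1$, Theorem~\ref{thm:uniform} extends Theorem~\ref{main:LD} to $\mathsf P(X_t>xt)$ for every $x\in(-1,1)$.

This question has been studied in the physics literature by macroscopic fluctuation theory. Bettelheim, Smith and Meerson \cite{BSM} solved the saddle point equations for a heat pulse in the KMP model. They predicted that only a small fraction $\Delta$ of the heat lies on one side at time $T$ with probability about $\exp(-\frac4{3\pi}\sqrt T\log^{3/2}(1/\Delta))$. Krajenbrink and Le Doussal \cite{KL} extended that calculation to diffusion in a random medium, and Hartmann, Krajenbrink and Le Doussal \cite{HKL} adapted it to the Beta random walk and tested it numerically. These calculations are not rigorous, and they take $T\to\infty$ before $\Delta\to0$. Theorem~\ref{main:MD} proves this tail for the Beta random walk, with $T=\alpha^2n$, in a joint limit. Theorem~\ref{main:LD} shows what replaces it at the scale where the continuum description stops being valid.

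Sharp lower tails are known for a few positive temperature models of the KPZ class: the KPZ equation \cite{CG,Tsai,CC}, the $q$-deformed polynuclear growth model \cite{DLM1,CMR}, and the stochastic six-vertex model \cite{DLM2,GS}. For the log-gamma polymer a rate function is conjectured in \cite{CM}. We are not aware of an earlier result of this kind for a random walk in random environment, or of a prediction for $\Phi_\alpha$.

The proofs in those works pass through a multiplicative statistic of the Airy process or of a discrete log-gas. The Fredholm determinant of \cite{BC} does not come with such a point process. Our starting point is a different identity. For a random variable $J_{n,n}$ that is comparable to $\mathsf P(X_{2n}>0)$, we show that
\begin{equation}\label{eq:idintro}
\E\,\ee^{-uJ_{n,n}}=\E\prod_{p\in\mathcal G_u}\left(\frac{p^2}{p^2+\alpha^2}\right)^n .
\end{equation}
Here $\mathcal G_u$ is \emph{Gaudin's gas} \cite{Gau}, the stationary gas on $\R$ with fugacity $u/2\pi$ and pair potential
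$$
v(p)=\log(1+p^{-2}).
$$
The usual roles are exchanged in \eqref{eq:idintro}: the Laplace variable determines the point process, while the time and the parameter of the walk enter only through the test function.

For $u=\ee^L$ the gas has density about $L/2\pi$, and the product in \eqref{eq:idintro} acts as a repulsive external field $nV$, where
$$
V(p)=\log(1+\alpha^2p^{-2}).
$$
One expects this field to open a hole around the origin, outside of which the density $\rho$ satisfies $v*\rho\approx L-nV$. Most of our work is to justify this picture for an infinite system and uniformly in $n$ and $L$. The variable $c$ in \eqref{eq:Phi} parametrizes the width of the hole.

\section{Statement of precise results}

\subsection{The Beta random walk}

Fix $\alpha>0$ and let $B_{i,j}$, $(i,j)\in\Z^2$, be independent with density proportional to $(x(1-x))^{\alpha-1}$ on $(0,1)$. We record the walk by its numbers $i$ of left steps and $j$ of right steps. Thus it starts at $(0,0)$, moves from $(i,j)$ to $(i,j+1)$ with probability $B_{i,j}$ and to $(i+1,j)$ otherwise, and $X_{i+j}=j-i$. For integers $n,m\ge1$ set
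$$
P_{n,m}=\mathsf P(X_{n+m}>m-n),
$$
the quenched probability of making fewer than $n$ left steps among the first $n+m$. We split \eqref{eq:Phi} into
\begin{equation}\label{eq:UPsi}
R_c(x)=x+c\coth\pi x,\qquad U(c)=\int_0^\infty V(R_c(x))\dd x,\qquad \Psi(y)=\frac1\pi\inf_{c>0}\{cy+U(c)\},
\end{equation}
so that $\Phi_\alpha'=\Psi$, and we write $F_n(L)=n^2\Phi_\alpha(L/n)$.

\begin{theorem}[Lower tail for the Beta random walk]\label{thm:tail}
There is $C=C(\alpha)$ such that, for all $n\ge2$ and $L\ge C\log n$,
$$
\left|\log\P\left(P_{n,n}\le\ee^{-L}\right)+F_n(L)\right|\le C\,\frac{\log(nL)}L\,F_n(L).
$$
Moreover $\Phi_\alpha(s)\sim\frac{4\alpha}{3\pi}s^{3/2}$ as $s\to0$, and $\Phi_\alpha(s)\sim\alpha s$ as $s\to\infty$.
\end{theorem}

Theorems~\ref{main:LD} and~\ref{main:MD} follow at once. For $\gamma\ge1$ and $s\ge0$ let
$$
\mathcal E_\gamma(s)=\min_\mu\left\{\iint\log\frac1{|x-y|}\dd\mu(x)\dd\mu(y)+\int\big(\max(x,s)-(\gamma-1)\log x\big)\dd\mu(x)\right\},
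$$
where $\mu$ runs over probability measures on $[0,\infty)$. This is a classical equilibrium problem with a convex external field.

\begin{theorem}[The uniform environment in every direction]\label{thm:uniform}
Let $\alpha=1$ and $m/n\to\gamma\in(0,\infty)$. For every $s>0$,
$$
\lim_{n\to\infty}\frac{-1}{n^2}\log\P\left(P_{n,m}\le\ee^{-sn}\right)=
\begin{cases}
\mathcal E_\gamma(s)-\mathcal E_\gamma(0),&\gamma\ge1,\\
(1-\gamma)s+\gamma^2\big(\mathcal E_{1/\gamma}(s/\gamma)-\mathcal E_{1/\gamma}(0)\big),&\gamma\le1.
\end{cases}
$$
\end{theorem}

For $\gamma\ge1$ the limit vanishes exactly when $s\le(\sqrt\gamma-1)^2$, the left edge of the Marchenko--Pastur law. This agrees with the almost sure decay rate of $P_{n,m}$ computed in \cite{BC}.

\begin{remark}
We do not treat the window $L=O(\log n)$, the directions $\gamma\neq1$ when $\alpha\ne1$, or asymmetric Beta environments. In the last two cases the test function that would replace the one in \eqref{eq:idintro} is complex, whereas Section~\ref{sec:deform} uses its positivity.
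\end{remark}

\subsection{Gaudin's gas and its multiplicative statistics}

For $p\in\R$ let $e_p(x)=(2\pi)^{-1/2}\ee^{-x/2+\ii px}$, an element of $L^2(0,\infty)$. Then $\langle e_p,e_q\rangle=1/(2\pi(1+\ii(p-q)))$, and Cauchy's determinant formula gives
\begin{equation}\label{eq:cauchy}
\det\big(\langle e_{p_a},e_{p_b}\rangle\big)_{a,b=1}^k=(2\pi)^{-k}\prod_{a<b}\ee^{-v(p_a-p_b)}.
\end{equation}
By Plancherel's theorem, $(\mathcal A\phi)(p)=\langle e_p,\phi\rangle$ defines a contraction from $L^2(0,\infty)$ to $L^2(\R)$. For bounded $f$ set
$$
T_f=\mathcal A^*f\mathcal A=\int_\R f(p)\,e_p\langle e_p,\cdot\rangle\dd p .
$$
Then $T_1$ is multiplication by $\ee^{-x}$, we have $\|T_f\|\le\|f\|_\infty$, and $T_f\ge0$ if $f\ge0$. The trace norm of $T_f$ is at most $\|f\|_{L^1}/2\pi$. Bounded pointwise convergence of $f$ implies strong convergence of $T_f$.

For $u>0$, Gaudin's gas $\mathcal G_u$ is the determinantal process on $\R$ with kernel
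$$
u\langle e_p,(1+uT_1)^{-1}e_q\rangle=\frac1{2\pi}\int_0^\infty\frac{\ee^{\ii(q-p)x}}{1+u^{-1}\ee^x}\dd x .
$$
For $\tau\ge0$ put $\omega_\tau=\ee^{-\tau V}$. Since $V$ is integrable, so is $1-\omega_\tau$. Our multiplicative statistic is
\begin{equation}\label{eq:D}
D(u,\tau)=\E\prod_{p\in\mathcal G_u}\omega_\tau(p)=\det\left(1-u(1+uT_1)^{-1}T_{1-\omega_\tau}\right).
\end{equation}
Only the expression as a determinant will be used.

\begin{theorem}[Asymptotics of the multiplicative statistic]\label{thm:gas}
There is $C=C(\alpha)$ such that, for all $n\ge2$ and $L\ge C\log n$,
$$
\left|\log D(\ee^L,n)+F_n(L)\right|\le C\,\frac{\log(nL)}L\,F_n(L).
$$
\end{theorem}

\subsection{The connection to the Beta random walk}

Given $n$ and $m$, let $Z(i,j)$, for $i+j\le n+m$, be the quenched probability that the walk started at $(i,j)$ has first coordinate less than $n$ when it reaches the line $i+j=n+m$. Thus $P_{n,m}=Z(0,0)$. Let $G_0,G_1,\dots$ be independent $\mathrm{Gamma}(2\alpha)$ variables, independent of the environment, and set
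$$
J_{n,m}=\sum_{i=0}^{n-1}G_i\,Z(i,-i).
$$
In the language of the KMP model, this is the heat current produced by a step temperature profile.

\begin{prop}\label{prop:identity}
Let $u>0$.
\begin{enumerate}
\item[(i)] For every $\alpha>0$ and $n\ge1$ we have $\E\,\ee^{-uJ_{n,n}}=D(u,n)$.
\item[(ii)] Let $\alpha=1$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $W=YY^*$, where $Y$ is an $n\times m$ matrix of independent standard complex Gaussians. Then $\E\,\ee^{-uJ_{n,m}}=\E\prod_{i=1}^n(1+u\ee^{-\lambda_i})^{-1}$.
\end{enumerate}
\end{prop}

\subsection{Further connections}

The moment formula in Section~\ref{sec:identity} is the one of Barraquand and Corwin \cite{BC} with a different initial condition. We prove it by their method, whose key step is a case of Povolotsky's binomial identity \cite{Pov}. Enlarging nested contours to obtain a Cauchy-type determinant is a technique from \cite{BoCo}, and Proposition~\ref{prop:identity}(ii) is a moment matching in the spirit of \cite{BG,Bor}.

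Writing the logarithm of a multiplicative statistic as an integral of a deformed one-point function is a technique used by Claeys and Glesner \cite{CGl} and by Ghosal and Silva \cite{GS}. In \cite{GS} that function is analyzed through a Riemann--Hilbert problem. Here we use instead that the process is both determinantal and Gibbsian; see \cite{GY} for the general relation between the two notions. Our solution of the obstacle problem is a superposition modeled on the formula of Buyarov and Rakhmanov \cite{BR} for logarithmic potentials. After a change of variables, $R_c$ is the conformal map of Claeys and Wang \cite{CW}.

\subsection{Outline of the proof and organization of the paper}

Section~\ref{sec:tails} derives the tail estimates from Theorem~\ref{thm:gas} and Proposition~\ref{prop:identity}, and Section~\ref{sec:identity} proves the latter. The remaining sections concern only the gas. Section~\ref{sec:deform} expresses $\log D$ through a deformed density and shows that this density nearly solves an obstacle problem. Section~\ref{sec:model} solves that problem exactly. Section~\ref{sec:proofgas} compares the two, using the maximum principle recalled in Appendix~\ref{app}.

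\subsection{Basic notations}

Constants $C$, and those implicit in $O(\cdot)$, depend only on $\alpha$. Inner products are antilinear in the first argument, and Gamma variables have scale $1$. We write $(y)_j=y(y+1)\cdots(y+j-1)$, and $\Delta(\cdot)$ is the Vandermonde determinant.

\section{Proof of Theorems~\ref{thm:tail} and~\ref{thm:uniform}}\label{sec:tails}

\subsection{The rate function}

\begin{lemma}\label{lem:rate}
\begin{enumerate}
\item[(i)] The function $S=-U'$ is a decreasing bijection of $(0,\infty)$. If $c(\cdot)$ is its inverse, then $\pi\Psi(y)=yc(y)+U(c(y))$ and $\pi\Psi'(y)=c(y)$.
\item[(ii)] $\Psi$ is concave and increases from $0$ to $\alpha$, and $\Psi(y)\sim\frac{2\alpha}\pi\sqrt y$ as $y\to0$.
\item[(iii)] For $n,L\ge1$ and $0\le\delta\le L$,
$$
F_n(L)\ge\tfrac12\Psi(1)L,\qquad F_n(L+\delta)-F_n(L-\delta)\le4\delta F_n(L)/L .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
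The function $-V'(p)=2\alpha^2/(p(p^2+\alpha^2))$ is positive and strictly decreasing on $(0,\infty)$. Hence
\begin{equation}\label{eq:S}
S(c)=-\int_0^\infty V'(R_c(x))\coth(\pi x)\dd x
\end{equation}
is continuous and strictly decreasing. It is at most $2\alpha^2/c^2$, and it tends to $\infty$ as $c\to0$ by monotone convergence. The rest of (i) is Legendre duality.

For (ii), note that $U(0+)=\int_0^\infty V=\pi\alpha$. Also $cU(c)\le\alpha^2$, and the substitution $x\mapsto cx$ with dominated convergence gives $cU(c)\to\alpha^2$ as $c\to\infty$.

For (iii), $F_n'(L)=n\Psi(L/n)$ is concave, vanishes at $0$, and is at least $\Psi(L)$. So $F_n(L)\ge LF_n'(L)/2$ and $F_n(L+\delta)-F_n(L-\delta)\le2\delta F_n'(L)$.
\end{proof}

\subsection{A comparison lemma for the Laplace transform}

\begin{lemma}\label{lem:compare}
There is $C_0=C_0(\alpha)$ such that, for all $n,m\ge1$ and $L\ge C_0$,
$$
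\tfrac12\,\E\,\ee^{-u_+J_{n,m}}\le\P\left(P_{n,m}\le\ee^{-L}\right)\le\ee^{2\alpha}\,\E\,\ee^{-u_-J_{n,m}},
\qquad u_-=\frac{\ee^L}n,\quad u_+=C_0(nL)^2\ee^L .
$$
\end{lemma}

\begin{proof}
We drop the indices $n,m$. Since $Z(i,j)$ is a convex combination of $Z(i,j+1)$ and $Z(i+1,j)$, backward induction gives $Z(i+1,j-1)\le Z(i,j)$. Hence $J\le P\sum_{i<n}G_i$. By Jensen's inequality, the conditional expectation of $\ee^{-u_-J}$ given the environment is at least $\exp(-2\alpha\ee^LP)$. This gives the upper bound.

For the lower bound, place mass $G_i$ at $(i,-i)$ and transport it with the quenched transition probabilities. An independent $\mathrm{Beta}(\alpha,\alpha)$ variable splits a $\mathrm{Gamma}(2\alpha)$ mass into two independent $\mathrm{Gamma}(\alpha)$ masses. Apply this at the sites of the triangle $0\le i<n$, $-i\le j\le0$, in order of increasing $i+j$. Every such site with $i+j>0$ receives two independent $\mathrm{Gamma}(\alpha)$ masses. It follows that the masses $g_i$ sent from $(i,0)$ to $(i,1)$, $0\le i<n$, are independent $\mathrm{Gamma}(\alpha)$ variables. Decomposing paths at their step from $j=0$ to $j=1$,
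$$
J=\sum_{i=0}^{n-1}g_iZ(i,1),\qquad P\le\sum_{i=0}^{n-1}B_{i,0}Z(i,1).
$$
The vector $(Z(i,1))_i$ is independent of $(g_i)_i$ and of $(B_{i,0})_i$. On $(0,1]$ we have $\P(B_{i,0}\le y)\ge y^\alpha/C$ and $\P(g_i\le y)\le Cy^\alpha$. So for large $C_0$ each $B_{i,0}$ is stochastically dominated by $C_0g_i$, and therefore $P$ is stochastically dominated by $C_0J$. Thus
$$
\P(P\le\ee^{-L})\ge\P(J\le\ee^{-L}/C_0)\ge\E\,\ee^{-u_+J}-\ee^{-(nL)^2}.
$$
Finally $J\le\sum_{i<n}G_i$ gives $\E\,\ee^{-u_+J}\ge(1+u_+)^{-2\alpha n}$. This is at least $2\ee^{-(nL)^2}$ when $L\ge C_0$ and $C_0$ is large.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
The numbers $L_\pm=\log u_\pm$ differ from $L$ by $O(\log(nL))$, which is at most $L/2$ if the constant in the theorem is large. Proposition~\ref{prop:identity}(i), Theorem~\ref{thm:gas} and Lemma~\ref{lem:rate}(iii) give
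$$
\log\E\,\ee^{-u_\pm J_{n,n}}=-F_n(L)\big(1+O(\log(nL)/L)\big).
$$
Now apply Lemma~\ref{lem:compare}. Its constant factors are absorbed because $F_n(L)/L$ is bounded below. The asymptotics of $\Phi_\alpha$ follow from Lemma~\ref{lem:rate}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Suppose first that $m\ge n$. By a theorem of Hiai and Petz \cite[Section~5.5]{HP}, the measures $\mu_n=\frac1n\sum\delta_{\lambda_i/n}$ satisfy a large deviation principle in the weak topology, with speed $n^2$ and good rate function
$$
\iint\log\frac1{|x-y|}\dd\mu(x)\dd\mu(y)+\int\big(x-(\gamma-1)\log x\big)\dd\mu(x)-\mathcal E_\gamma(0).
$$
If $\log u=sn+o(n)$, then $\sum_i\log(1+u\ee^{-\lambda_i})=n^2\int(s-x)_+\dd\mu_n(x)+o(n^2)$, uniformly in $\lambda$. Varadhan's lemma and Proposition~\ref{prop:identity}(ii) give $-n^{-2}\log\E\,\ee^{-uJ_{n,m}}\to\mathcal E_\gamma(s)-\mathcal E_\gamma(0)$. Lemma~\ref{lem:compare} with $L=sn$ finishes this case.

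If $m<n$, then $W$ has $n-m$ zero eigenvalues, which contribute $(1+u)^{m-n}$. The other eigenvalues are those of $Y^*Y$, and the previous argument applies to them with $n$ and $m$ exchanged.
\end{proof}

\section{The Laplace transform as a multiplicative statistic}\label{sec:identity}

\subsection{Moments}

Given $k$, choose positively oriented circles $\mathcal C_1,\dots,\mathcal C_k$ in $\{\re z>-\alpha\}$ such that $\mathcal C_k$ encloses $[0,1/2]$ and $\mathcal C_a$ encloses both $\mathcal C_{a+1}$ and $\mathcal C_{a+1}+1$. Write
$$
I_k[f_1,\dots,f_k]=\oint_{\mathcal C_1}\!\!\cdots\oint_{\mathcal C_k}\prod_{a<b}\frac{z_a-z_b}{z_a-z_b-1}\prod_{a=1}^kf_a(z_a)\frac{\mathrm dz_a}{2\pi\ii},\qquad I_k[f]=I_k[f,\dots,f].
$$

\begin{prop}\label{prop:moments}
We have $\E J_{n,m}^k=I_k[f_{n,m}]$, where $f_{n,m}(z)=\dfrac{(\alpha+z)^{n+m}}{z^n(2\alpha+z)^m}$.
\end{prop}

\begin{proof}
Transport the masses $G_i$, $i\ge0$, as in Lemma~\ref{lem:compare}, and let $M(t,l)$ be the mass at the sites $(i,t-i)$ with $i<l$. Then $J_{n,m}=M(n+m,n)$ and
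\begin{equation}\label{eq:rec}
M(t+1,l)=B\,M(t,l)+(1-B)M(t,l-1),\qquad B=B_{l-1,t-l+1}.
\end{equation}
We show by induction on $t$ that, for $l_1\ge\dots\ge l_k\ge0$,
\begin{equation}\label{eq:mixed}
\E\prod_{a=1}^kM(t,l_a)=I_k[f_1,\dots,f_k],\qquad f_a(z)=\Big(\frac{2\alpha+z}z\Big)^{l_a}\Big(\frac{\alpha+z}{2\alpha+z}\Big)^t .
\end{equation}
If $l_k=0$ both sides vanish, the right one because no pole in $z_k$ lies inside $\mathcal C_k$. So assume $l_k\ge1$.

Let $t=0$. There is no pole in $z_1$ outside $\mathcal C_1$, and the factors containing $z_1$ equal $1+(2\alpha l_1+k-1)/z_1+O(z_1^{-2})$ at infinity. Iterating, the right side is $\prod_a(2\alpha l_a+k-a)$. The left side has the same value, because $M(0,l_1)$ is a $\mathrm{Gamma}(2\alpha l_1)$ variable independent of the ratios $M(0,l_a)/M(0,l_1)$.

For the inductive step, split $(l_a)$ into maximal blocks of equal entries. Different blocks use independent variables $B$ in \eqref{eq:rec}. Within a block of size $d$, taking the expectation over $B$ lowers the last $j$ entries by one with weight $q_j=\binom dj\E[B^{d-j}(1-B)^j]$, and this preserves the ordering. In the integral, lowering $l_a$ multiplies the integrand by $z_a/(2\alpha+z_a)$, and raising $t$ multiplies it by $\prod_a(\alpha+z_a)/(2\alpha+z_a)$. We treat one block at a time and call its variables $z_1,\dots,z_d$. It suffices to show that the polynomial
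$$
Q=\prod_{a=1}^d(\alpha+z_a)-\sum_{j=0}^dq_j\prod_{a\le d-j}(2\alpha+z_a)\prod_{a>d-j}z_a
$$
integrates to zero against the rest of the integrand. Apart from the factors $(z_a-z_b)/(z_a-z_b-1)$ internal to the block, that rest is symmetric in $z_1,\dots,z_d$.

Let $\mathcal N$ be the span of the polynomials $(z_a-z_{a+1}-1)H$, where $H$ is a squarefree monomial in the other $d-2$ variables. Each of them integrates to zero. Indeed, the pole at $z_a=z_{a+1}+1$ is cancelled, so the contour of $z_a$ can be shrunk to that of $z_{a+1}$, and the integrand is antisymmetric in these two variables.

Modulo $\mathcal N$, every squarefree monomial is a combination of the monomials $z_1\cdots z_j$, $0\le j\le d$. The substitution $z_a=y+d-a$ annihilates $\mathcal N$ and sends $z_1\cdots z_j$ to a polynomial of degree $j$ in $y$. Hence $Q\in\mathcal N$ as soon as $Q$ vanishes under this substitution, that is, as soon as
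$$
\frac{(\alpha+y)_d}{(2\alpha+y)_d}=\sum_{j=0}^dq_j\frac{(y)_j}{(2\alpha+y)_j}.
$$
For $y>0$ the right side is $\E(B+(1-B)B')^d$, with $B'\sim\mathrm{Beta}(y,2\alpha)$ independent of $B$. The product $(1-B)(1-B')$ has the $\mathrm{Beta}(\alpha,\alpha+y)$ law. So $B+(1-B)B'\sim\mathrm{Beta}(\alpha+y,\alpha)$, whose $d$-th moment is the left side.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:identity}(i)}

We regard a function of $z$ also as a function of $p\in\R$ through $z=-\alpha+\ii p$. With this convention $f_{n,n}=\omega_n$.

Let $g$ be rational, $O(z^{-2})$ at infinity, and with no pole in $\{\re z\ge-\alpha\}$ other than $0$. In $I_k[g]$ we can open $\mathcal C_1,\dots,\mathcal C_k$, in this order, onto the line $\re z=-\alpha$ oriented downwards, without crossing a pole. On this line
$$
\prod_{a<b}\frac{z_a-z_b}{z_a-z_b-1}=\prod_{a<b}\ee^{-v(p_a-p_b)}\prod_{a<b}\frac{z_a-z_b+1}{z_a-z_b},
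$$
and the last product averages to $1$ over permutations of the variables. By \eqref{eq:cauchy} and the Fredholm expansion,
\begin{equation}\label{eq:fred}
\det(1+uT_g)=\sum_{k\ge0}\frac{(-u)^k}{k!}I_k[g].
\end{equation}
Let $\chi=\chi_\varepsilon=(1+\varepsilon(\alpha+z))^{-2}=(1+\ii\varepsilon p)^{-2}$ with $\varepsilon>0$. It has no pole inside $\mathcal C_k$, so $I_k[\chi]=0$ for $k\ge1$ and $\det(1+uT_\chi)=1$. Since $\|T_\chi\|\le1$, for $|u|<1$ we get
$$
\det(1+uT_{\omega_n\chi})=\det\left(1-u(1+uT_\chi)^{-1}T_{(1-\omega_n)\chi}\right).
$$
As $\varepsilon\to0$, the operator $(1+uT_\chi)^{-1}$ converges strongly to $(1+uT_1)^{-1}$, with norm at most $(1-|u|)^{-1}$. Also $T_{(1-\omega_n)\chi}\to T_{1-\omega_n}$ in trace norm. So the right side converges to $D(u,n)$ and is locally bounded in the unit disk. Its Taylor coefficients therefore converge as well.

On the original contours, $I_k[f_{n,n}\chi]\to I_k[f_{n,n}]=\E J_{n,n}^k$. By \eqref{eq:fred}, $D(u,n)$ and $\E\,\ee^{-uJ_{n,n}}$ have the same Taylor series at $0$. Both are analytic for $\re u>-1$, the second because $J_{n,n}\le\sum_{i<n}G_i$. \qed

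\subsection{Proof of Proposition~\ref{prop:identity}(ii)}

Take distinct $a_1,\dots,a_n\in(0,1/2)$, and for $b\in\R^n$ put
$$
f^b(z)=\frac{g(z)}{\prod_i(z-b_i)},\qquad g(z)=\Big(\frac{z+1}{z+2}\Big)^m\prod_{j=1}^n(z-a_j+1).
$$
Then $f^a\to f_{n,m}$ on the contours as $a\to0$. Evaluate $I_k[f^a]$ by residues, starting from the innermost variable. The residue at a pole $b_i$ gives the factor $g(b_i)/\prod_{j\ne i}(b_i-b_j)$ and moves that pole to $b_i+1$ in all remaining variables. So $I_k[f^a]=\sum_{|\nu|=k}\mathsf r(\nu)$, where $\nu\in\Z_{\ge0}^n$ and $\mathsf r(\nu)$ collects the terms whose final poles are $b=a+\nu$. We have $\mathsf r(0)=1$ and, with $\epsilon_i$ the $i$-th unit vector,
$$
\mathsf r(\nu)=\sum_{i:\,\nu_i\ge1}\mathsf r(\nu-\epsilon_i)\frac{g(b_i-1)}{\prod_{j\ne i}(b_i-1-b_j)}.
$$
The solution is
$$
\mathsf r(\nu)=|\nu|!\,\frac{\Delta(b)}{\Delta(a)}\prod_{i=1}^n\Big(\frac{1+a_i}{1+b_i}\Big)^m .
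$$
Indeed, for this expression the recursion reduces to $\sum_i\prod_j(b_i-a_j)/\prod_{j\ne i}(b_i-b_j)=|\nu|$, in which the terms with $\nu_i=0$ vanish. That identity is the residue theorem for $\prod_j(z-a_j)/(z-b_j)$.

Let $\mathcal H_a(\lambda)$ be the average of $\exp(-\tr(\mathrm{diag}(a)\,\mathcal UW\mathcal U^*))$ over Haar unitary matrices $\mathcal U$. By unitary invariance of $W$, we have $\E\mathcal H_a(\lambda)=\prod_i(1+a_i)^{-m}$. By the Harish-Chandra--Itzykson--Zuber formula, $\Delta(a)\Delta(\lambda)\mathcal H_a(\lambda)$ is a constant multiple of $\det(\ee^{-a_i\lambda_j})$. Hence, with $h_k$ the complete homogeneous symmetric polynomial,
$$
h_k(\ee^{-\lambda_1},\dots,\ee^{-\lambda_n})\,\mathcal H_a(\lambda)=\sum_{|\nu|=k}\frac{\Delta(a+\nu)}{\Delta(a)}\mathcal H_{a+\nu}(\lambda).
$$
This extends to coinciding $\lambda_j$ by continuity. Taking expectations gives $k!\,\E[h_k\mathcal H_a]=\prod_i(1+a_i)^{-m}I_k[f^a]$. Letting $a\to0$, we obtain $\E J_{n,m}^k=k!\,\E h_k$. Summing over $k$ proves the claim for $|u|<1$, and analytic continuation proves it for all $u>0$. \qed

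\section{A deformation formula and a priori estimates}\label{sec:deform}

In this section $u=\ee^L$ with $L\ge2$. For $\tau>0$ define the \emph{deformed density}
\begin{equation}\label{eq:rho}
\rho_\tau(p)=u\,\omega_\tau(p)\,\langle e_p,(1+uT_{\omega_\tau})^{-1}e_p\rangle\ge0 .
\end{equation}

\begin{prop}[Deformation formula]\label{prop:deform}
$\displaystyle\log D(u,n)=-\int_0^n\int_\R V(p)\rho_\tau(p)\dd p\dd\tau$.
\end{prop}

\begin{proof}
The operator in \eqref{eq:D} equals $(1+uT_1)^{-1}(1+uT_{\omega_\tau})$, so it is invertible. The map $\tau\mapsto1-\omega_\tau$ is continuously differentiable from $[0,\infty)$ to $L^1(\R)$, with derivative $V\omega_\tau$. Therefore
$$
\partial_\tau\log D(u,\tau)=-u\tr\left((1+uT_{\omega_\tau})^{-1}T_{V\omega_\tau}\right)=-\int_\R V\rho_\tau .
$$
Integrate, using $D(u,0)=1$.
\end{proof}

We estimate $\rho_\tau$ through a finite system. Fix $\tau$, and take $\Lambda\ge1$ so large that $\omega_\tau(\Lambda-1/2)\ge1/2$. Let $\tilde\omega=\omega_\tau\mathbf 1_{[-\Lambda,\Lambda]}$, and define $\tilde\rho$ by \eqref{eq:rho} with $\tilde\omega$ in place of $\omega_\tau$. As $\Lambda\to\infty$, the nonnegative operators $T_{\tilde\omega}$ converge strongly to $T_{\omega_\tau}$. Hence $\tilde\rho\to\rho_\tau$ pointwise.

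The obvious bound $\tilde\rho\le u/2\pi$ is exponential in $L$. We first improve it to a polynomial one.

\begin{lemma}\label{lem:poly}
We have $\tilde\rho\le64L^2$, and consequently $\rho_\tau\le64L^2$.
\end{lemma}

\begin{proof}
Let $|p|\le\Lambda$. There is an interval $I\subset[-\Lambda,\Lambda]$ of length $1/4$, with $p$ as an endpoint, on which $\omega_\tau\ge\omega_\tau(p)/2$. Indeed, $\omega_\tau$ increases with $|p|$, so we may go away from the origin if $|p|\le\Lambda-1/4$, and towards it otherwise.

Let $\phi\in L^2(0,\infty)$, $\psi=\mathcal A\phi$ and $N=\lceil L\rceil$. By Cauchy--Schwarz, $|\psi^{(N)}|\le\sqrt{(2N)!}\,\|\phi\|\le2^NN!\,\|\phi\|$. So the Taylor polynomial $\Pi$ of $\psi$ at $p$, of degree $N-1$, satisfies $|\psi-\Pi|\le2^{-N}\|\phi\|$ on $I$. Expanding $\Pi$ in Legendre polynomials on $I$,
$$
|\psi(p)|^2=|\Pi(p)|^2\le\frac{N^2}{|I|}\int_I|\Pi|^2\le8N^2\int_I|\psi|^2+2N^24^{-N}\|\phi\|^2 .
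$$
Since $u\le4^N$, it follows that
$$
u\,\omega_\tau(p)\,|\langle e_p,\phi\rangle|^2\le16N^2\Big(\|\phi\|^2+u\int\tilde\omega|\psi|^2\Big)=16N^2\langle\phi,(1+uT_{\tilde\omega})\phi\rangle .
$$
The choice $\phi=(1+uT_{\tilde\omega})^{-1}e_p$ gives $\tilde\rho(p)\le16N^2\le64L^2$.
\end{proof}

\begin{prop}[Approximate mean-field equation]\label{prop:MF}
For all $\tau>0$ and $p\ne0$,
$$
\big|\log\rho_\tau(p)+(v*\rho_\tau)(p)-L+\tau V(p)\big|\le C\log L .
$$
\end{prop}

\begin{proof}
Consider the finite point process on $[-\Lambda,\Lambda]$ whose Janossy densities are proportional to
$$
\prod_{a}u\tilde\omega(p_a)\,\det\big(\langle e_{p_a},e_{p_b}\rangle\big)=\prod_a\frac{u\tilde\omega(p_a)}{2\pi}\prod_{a<b}\ee^{-v(p_a-p_b)} .
$$
By the form on the left, it is determinantal \cite{Mac} with the Hermitian kernel
$$
K(p,q)=u\sqrt{\tilde\omega(p)\tilde\omega(q)}\,\langle e_p,(1+uT_{\tilde\omega})^{-1}e_q\rangle .
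$$
Here $K(p,p)=\tilde\rho(p)$. Moreover $\int|K(p,q)|^2\dd q\le\tilde\rho(p)$, because $uT(1+uT)^{-2}\le(1+uT)^{-1}$ for $T\ge0$.

Fix $p$ with $0<|p|<\Lambda$, and let $H=\sum_av(p-p_a)$ be the energy needed to insert a particle at $p$. Let $\hat\E[\,\cdot\,]=\E[\,\cdot\,\ee^{-H}]/\E\,\ee^{-H}$. By the form on the right,
$$
\tilde\rho(p)=\frac{u\,\omega_\tau(p)}{2\pi}\,\E\,\ee^{-H},
$$
and the intensity under $\hat\E$ is the two-point correlation function divided by $\tilde\rho(p)$. This intensity equals $\tilde\rho(q)-\mathsf d(q)$, where $\mathsf d(q)=|K(p,q)|^2/\tilde\rho(p)$. These identities hold pointwise, since all correlation functions involved are continuous. We have $0\le\mathsf d\le\tilde\rho\le64L^2$ and $\int\mathsf d\le1$, so
$$
(v*\mathsf d)(p)\le64L^2\int_{|x|\le L^{-2}}v(x)\dd x+v(L^{-2})\le C\log L .
$$
Now apply Jensen's inequality once under each of the two measures:
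$$
-(v*\tilde\rho)(p)=-\E H\le\log\E\,\ee^{-H}=-\log\hat\E\,\ee^H\le-\hat\E H\le-(v*\tilde\rho)(p)+C\log L .
$$
This is the claim for $\tilde\rho$. It passes to the limit $\Lambda\to\infty$ by Lemma~\ref{lem:poly} and dominated convergence.
\end{proof}

\section{The model problem}\label{sec:model}

If logarithmic terms are ignored, Proposition~\ref{prop:MF} becomes an obstacle problem. Given $s,\tau>0$, we look for a measure $\sigma\ge0$ such that $v*\sigma\ge s-\tau V$ everywhere, with equality on the support of $\sigma$. We build it from measures whose potential is constant outside an interval.

\subsection{Equilibrium measures for the complement of an interval}

The function $R_c$ in \eqref{eq:UPsi} is odd. On $(0,\infty)$ it is strictly convex and tends to $\infty$ at both ends. Its minimum $b(c)=\min_{x>0}R_c(x)$ is an increasing bijection of $(0,\infty)$. Let $\mu_c$ be the image under $R_c$ of the measure $\mathrm dx/2\pi$ on $\R\setminus\{0\}$. It is absolutely continuous and carried by $\{|p|\ge b(c)\}$, and
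\begin{equation}\label{eq:Vmu}
\int V\dd\mu_c=U(c)/\pi .
\end{equation}

\begin{lemma}\label{lem:equil}
Let $c>0$ and $p\in\R$. The equation $R_c(r)=p$ has exactly two solutions with $|\im r|\le1$, counted with multiplicity, and both satisfy $|\im r|<1/2$. They are real if $|p|\ge b(c)$, and nonreal conjugates otherwise. If $w_c(p)=2|\im r|$ for either solution, then
$$
(v*\mu_c)(p)=1-w_c(p).
$$
\end{lemma}

\begin{proof}
Let $g=R_c-p$. We have
\begin{equation}\label{eq:imcoth}
\im\coth\pi(x+\ii y)=-\frac{\sin2\pi y}{\cosh2\pi x-\cos2\pi y},
\end{equation}
so $\im g>0$ when $1/2\le\im r\le1$. In particular, the argument of $g$ changes by $-\pi$ along $\R+\ii/2$, and by $\pi$ along $\R-\ii/2$. The only pole between these lines is the simple pole at $0$. The argument principle then gives two zeros. They are real exactly when $|p|\ge b(c)$, by the definition of $b(c)$.

For $0\le y\le1$ set $\ell(y)=\int_\R\log|g(x+\ii y)/g(x)|\dd x$. The integrand is $O(x^{-2})$ at infinity and has only logarithmic singularities, so $\ell$ is continuous. Since $g(x+\ii)=g(x)+\ii$, we have $v(g(x))=2\log|g(x+\ii)/g(x)|$. Hence $(v*\mu_c)(p)=\ell(1)/\pi$.

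Let $y_0=w_c(p)/2$. For $y\in(0,1)\setminus\{y_0\}$, the Cauchy--Riemann equations show that $-\ell'(y)$ is the change of the argument of $g$ along $\R+\ii y$. By the argument principle, this change is $-\pi$ for $y>y_0$ and $\pi$ for $y<y_0$. Therefore $\ell(1)=\pi(1-y_0)-\pi y_0$.
\end{proof}

\subsection{Decomposition of the external field}

Recall the functions $S$ and $c(\cdot)$ from Lemma~\ref{lem:rate}.

\begin{lemma}\label{lem:abel}
For $p\ne0$ we have $\displaystyle\int_0^\infty w_{c(y)}(p)\dd y=V(p)$.
\end{lemma}

\begin{proof}
By symmetry we may take $p>0$. For $q>0$ write $c_q=b^{-1}(q)$. A dot denotes $\partial_c$. If $r$ is a simple solution of $R_c(r)=\text{const}$ and $\zeta=\coth\pi r$, then implicit differentiation gives
\begin{equation}\label{eq:flow}
\dot r=\frac\zeta{\pi c(\zeta^2-1)-1},\qquad\dot\zeta=-\pi(\zeta^2-1)\dot r .
\end{equation}
For $c>c_p$ let $r$ be the solution of $R_c(r)=p$ with $0<\im r<1/2$. Then $\im\zeta<0$ by \eqref{eq:imcoth}. So $1/\dot r=\pi c\zeta-(\pi c+1)/\zeta$ lies in the lower half plane, and $\im\dot r>0$. The function $c\mapsto w_c(p)$ is continuous and vanishes for $c\le c_p$. Since $c<c(y)$ is equivalent to $y<S(c)$, Tonelli's theorem gives
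$$
\int_0^\infty w_{c(y)}(p)\dd y=\int_{c_p}^\infty2\im\dot r\;S(c)\dd c .
$$
For $q>b(c)$ let $0<x_-<x_+$ be the solutions of $R_c(x)=q$. They satisfy $\dot x_\pm=-\coth(\pi x_\pm)/R_c'(x_\pm)$, so $\dot x_->0>\dot x_+$. Substituting $q=R_c(x)$ on each monotone branch in \eqref{eq:S} gives $S(c)=-\int_{b(c)}^\infty V'(q)(\dot x_--\dot x_+)\dd q$. By Tonelli's theorem again,
$$
\int_0^\infty w_{c(y)}(p)\dd y=-\int_p^\infty V'(q)\,\kappa(q)\dd q,\qquad\kappa(q)=\int_{c_p}^{c_q}2\im\dot r\,(\dot x_--\dot x_+)\dd c .
$$

It remains to show that $\kappa(q)=1$. Let $x$ be one of $x_\pm$, and let $\xi=\coth\pi x$. Applying \eqref{eq:flow} to both $r$ and $x$,
$$
\partial_c\log\frac{\zeta-\xi}{\zeta+\xi}=\frac{2(\xi\dot\zeta-\zeta\dot\xi)}{\zeta^2-\xi^2}=2\pi\,\dot r\,\dot x .
$$
Put $\theta_\pm=\arg(\zeta-\xi_\pm)-\arg(\zeta+\xi_\pm)$, with arguments in $(-\pi,0)$. Taking imaginary parts above, $\pi\kappa(q)$ is the increment of $\theta_--\theta_+$ over $(c_p,c_q)$. As $c\uparrow c_q$, the points $x_\pm$ merge, so $\theta_--\theta_+\to0$. As $c\downarrow c_p$, the point $r$ tends to the minimizer of $R_{c_p}$ on $(0,\infty)$, which lies strictly between $x_-$ and $x_+$. In this limit $1<\xi_+<\zeta<\xi_-$, so $\theta_-\to-\pi$ and $\theta_+\to0$. The increment is therefore $\pi$.
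\end{proof}

\subsection{Solution of the model problem}

\begin{prop}\label{prop:model}
For $s,\tau>0$ let $\sigma_{s,\tau}=\int_0^s\mu_{c(y/\tau)}\dd y$. This is an absolutely continuous measure, increasing in $s$, with the following properties.
\begin{enumerate}
\item[(i)] $0\le v*\sigma_{s,\tau}\le s$ on $\R$, and $v*\sigma_{s,\tau}\ge s-\tau V$ on $\R\setminus\{0\}$.
\item[(ii)] $\sigma_{s,\tau}$ is carried by the set $\{|p|\ge b(c(s/\tau))\}$, and $v*\sigma_{s,\tau}=s-\tau V$ on this set.
\item[(iii)] $A(s,\tau)=\int V\dd\sigma_{s,\tau}$ satisfies $\int_0^nA(s,\tau)\dd\tau=F_n(s)$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:equil} and~\ref{lem:abel},
$$
v*\sigma_{s,\tau}=s-\int_0^sw_{c(y/\tau)}\dd y=s-\tau V+\int_s^\infty w_{c(y/\tau)}\dd y ,
$$
where the second equality holds for $p\neq0$. This gives (i). The function $y\mapsto b(c(y/\tau))$ is decreasing. So the set in (ii) carries $\mu_{c(y/\tau)}$ for $y\le s$, and $w_{c(y/\tau)}$ vanishes on it for $y\ge s$. This gives (ii).

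By \eqref{eq:Vmu} and Lemma~\ref{lem:rate}(i),
$$
A(s,\tau)=\frac1\pi\int_0^sU(c(y/\tau))\dd y=\int_0^s\partial_\tau\big(\tau\Psi(y/\tau)\big)\dd y .
$$
Since $\Psi$ is bounded, $\int_0^nA(s,\tau)\dd\tau=\int_0^sn\Psi(y/n)\dd y=F_n(s)$.
\end{proof}

\section{Proof of the main result on Gaudin's gas}\label{sec:proofgas}

Our estimates control the potential $v*\rho_\tau$, while the deformation formula involves $\int V\rho_\tau$. The next lemma links the two. From $V(p)=\int_0^\alpha\frac{2t}{t^2+p^2}\dd t$, and the same formula for $v$ with $\alpha=1$, we get the Fourier transforms
\begin{equation}\label{eq:FT}
\hat V(k)=2\pi\frac{1-\ee^{-\alpha|k|}}{|k|},\qquad\hat v(k)=2\pi\frac{1-\ee^{-|k|}}{|k|}.
\end{equation}

\begin{lemma}\label{lem:eta}
There is a finite even signed measure $\eta$ such that $v*\eta=V$ almost everywhere and $v*|\eta|\le CV$.
\end{lemma}

\begin{proof}
We have $\hat V/\hat v=1+\mathsf m(|k|)$ with $\mathsf m(k)=(\ee^{-k}-\ee^{-\alpha k})/(1-\ee^{-k})$. The function $\mathsf m$ is smooth on $[0,\infty)$ and decays exponentially together with its derivatives. Two integrations by parts show that $\mathsf m(|k|)$ is the Fourier transform of an even function $\eta_1$ with $|\eta_1(p)|\le C/(1+p^2)$. Take $\eta=\delta_0+\eta_1(p)\dd p$. The convolution of $v$ with $1/(1+p^2)$ is $\pi\log(1+3/(1+p^2))$, which is at most $3\pi v(p)$. Finally $v\le\max(1,\alpha^{-2})V$.
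\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gas}]
Fix $0<\tau\le n$ and let $h=v*\rho_\tau$. By Lemma~\ref{lem:poly} and Proposition~\ref{prop:MF}, there is $\delta=C\log(nL)$, independent of $\tau$, such that
\begin{equation}\label{eq:twosided}
h\ge L-\delta-\tau V\quad\text{on }\R\setminus\{0\},\qquad h\le L+\delta-\tau V\quad\text{on }\{\rho_\tau\ge1/n\}.
\end{equation}
If the constant in the theorem is large, then $\delta\le L/2$. Let $\sigma_\pm$ be densities of $\sigma_{L\pm\delta,\tau}$, chosen to vanish outside the sets in Proposition~\ref{prop:model}(ii).

On $\{\sigma_->0\}$ we have $v*\sigma_-=L-\delta-\tau V\le h$. By the domination principle, Lemma~\ref{lem:dom}, $v*\sigma_-\le h$ everywhere.

Next let $f=\rho_\tau\mathbf 1_{\{\rho_\tau\ge1/n\}}$. On $\{f>0\}$, \eqref{eq:twosided} and Proposition~\ref{prop:model}(i) give $v*f\le h\le v*\sigma_+$. By Lemma~\ref{lem:dom}, $v*f\le v*\sigma_+$ everywhere. Since $\int v=2\pi$, we also have $h\le v*f+2\pi/n$. Altogether,
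$$
0\le h-v*\sigma_-\le v*(\sigma_+-\sigma_-)+\frac{2\pi}n\qquad\text{on }\R .
$$

All these potentials are bounded, so Fubini's theorem and Lemma~\ref{lem:eta} give
$$
\int V\rho_\tau-A(L-\delta,\tau)=\int(h-v*\sigma_-)\dd\eta .
$$
Because $\sigma_+\ge\sigma_-$ almost everywhere, the absolute value of this quantity is at most
$$
\int(v*|\eta|)(\sigma_+-\sigma_-)\dd p+\frac Cn\le C\big(A(L+\delta,\tau)-A(L-\delta,\tau)\big)+\frac Cn .
$$
Integrate over $\tau\in(0,n)$. Propositions~\ref{prop:deform} and~\ref{prop:model}(iii) give
$$
\big|\log D(\ee^L,n)+F_n(L-\delta)\big|\le C\big(F_n(L+\delta)-F_n(L-\delta)\big)+C .
$$
The theorem now follows from Lemma~\ref{lem:rate}(iii).
\end{proof}

\appendix

\section{The domination principle}\label{app}

The following property is classical for resolvent kernels of Markov processes. We check that $v$ is such a kernel and recall the argument.

\begin{lemma}\label{lem:dom}
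Let $f,g\ge0$ be Borel functions on $\R$. If $v*f\le v*g$ on $\{f>0\}$, then $v*f\le v*g$ everywhere.
\end{lemma}

\begin{proof}
By \eqref{eq:FT},
$$
\frac{2\pi}{\hat v(k)}=\frac{|k|}2+\frac k2\coth\frac k2=1+\frac{|k|}2+\sum_{j\ge1}\frac{2k^2}{k^2+4\pi^2j^2}.
$$
Each term after the first is the characteristic exponent of a symmetric L\'evy process: a Cauchy process, or a compound Poisson process with two-sided exponential jumps. Their sum is continuous, so it is the exponent of a symmetric L\'evy process $(\mathsf Y_t)$. Hence
$$
(v*f)(p)=2\pi\,\E_p\int_0^\infty\ee^{-t}f(\mathsf Y_t)\dd t .
$$
Let $E\subset\{f>0\}$ be compact, and let $\theta=\inf\{t\ge0:\mathsf Y_t\in E\}$. By right continuity, $\mathsf Y_\theta\in E$ when $\theta<\infty$. The strong Markov property gives
$$
(v*(f\mathbf 1_E))(p)=\E_p\big[\ee^{-\theta}(v*(f\mathbf 1_E))(\mathsf Y_\theta)\big]\le\E_p\big[\ee^{-\theta}(v*g)(\mathsf Y_\theta)\big]\le(v*g)(p).
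$$
Now let $E$ increase to a subset of $\{f>0\}$ of full Lebesgue measure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BRS} M.~Bal\'azs, F.~Rassoul-Agha and T.~Sepp\"al\"ainen. Large deviations and wandering exponent for random walk in a dynamic beta environment. \emph{Ann. Probab.} 47, 2019.

\bibitem{BC} G.~Barraquand and I.~Corwin. Random-walk in Beta-distributed random environment. \emph{Probab. Theory Related Fields} 167, 2017.

\bibitem{BLD} G.~Barraquand and P.~Le~Doussal. Moderate deviations for diffusion in time dependent random media. \emph{J. Phys. A} 53, 2020.

\bibitem{BSM} E.~Bettelheim, N.~R. Smith and B.~Meerson. Inverse scattering method solves the problem of full statistics of nonstationary heat transfer in the Kipnis--Marchioro--Presutti model. \emph{Phys. Rev. Lett.} 128, 2022.

\bibitem{Bor} A.~Borodin. Stochastic higher spin six vertex model and Macdonald measures. \emph{J. Math. Phys.} 59, 2018.

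\bibitem{BoCo} A.~Borodin and I.~Corwin. Macdonald processes. \emph{Probab. Theory Related Fields} 158, 2014.

\bibitem{BG} A.~Borodin and V.~Gorin. Moments match between the KPZ equation and the Airy point process. \emph{SIGMA} 12, 2016.

\bibitem{BR} V.~S. Buyarov and E.~A. Rakhmanov. Families of equilibrium measures in an external field on the real axis. \emph{Sb. Math.} 190, 1999.

\bibitem{CC} M.~Cafasso and T.~Claeys. A Riemann--Hilbert approach to the lower tail of the Kardar--Parisi--Zhang equation. \emph{Comm. Pure Appl. Math.} 75, 2022.

\bibitem{CMR} M.~Cafasso, M.~Mucciconi and G.~Ruzza. Multiplicative averages of Plancherel random partitions: elliptic functions, phase transitions, and applications. arXiv:2601.05164.

\bibitem{CGl} T.~Claeys and G.~Glesner. Determinantal point processes conditioned on randomly incomplete configurations. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 59, 2023.

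\bibitem{CM} T.~Claeys and J.~Mauersberger. Large deviations for the log-Gamma polymer. Preprint, 2024.

\bibitem{CW} T.~Claeys and D.~Wang. Random matrices with equispaced external source. \emph{Comm. Math. Phys.} 328, 2014.

\bibitem{CG} I.~Corwin and P.~Ghosal. Lower tail of the KPZ equation. \emph{Duke Math. J.} 169, 2020.

\bibitem{DLM1} S.~Das, Y.~Liao and M.~Mucciconi. Large deviations for the $q$-deformed polynuclear growth. \emph{Ann. Probab.} 53, 2025.

\bibitem{DLM2} S.~Das, Y.~Liao and M.~Mucciconi. Lower tail large deviations of the stochastic six vertex model. \emph{Int. Math. Res. Not.}, 2025.

\bibitem{Gau} M.~Gaudin. Une famille \`a un param\`etre d'ensembles unitaires. \emph{Nuclear Phys.} 85, 1966.

\bibitem{GY} H.-O. Georgii and H.~J. Yoo. Conditional intensity and Gibbsianness of determinantal point processes. \emph{J. Stat. Phys.} 118, 2005.

\bibitem{GS} P.~Ghosal and G.~L.~F. Silva. The stochastic six vertex model and discrete orthogonal polynomial ensembles. arXiv:2512.22544.

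\bibitem{HKL} A.~K. Hartmann, A.~Krajenbrink and P.~Le~Doussal. Probing the large deviations for the Beta random walk in random medium. arXiv:2307.15041.

\bibitem{HP} F.~Hiai and D.~Petz. \emph{The semicircle law, free random variables and entropy}. American Mathematical Society, 2000.

\bibitem{KMP} C.~Kipnis, C.~Marchioro and E.~Presutti. Heat flow in an exactly solvable model. \emph{J. Stat. Phys.} 27, 1982.

\bibitem{Kor} S.~Korotkikh. Hidden diagonal integrability of $q$-Hahn vertex model and Beta polymer model. \emph{Probab. Theory Related Fields} 184, 2022.

\bibitem{KL} A.~Krajenbrink and P.~Le~Doussal. The crossover from the macroscopic fluctuation theory to the Kardar--Parisi--Zhang equation controls the large deviations beyond Einstein's diffusion. arXiv:2204.04720.

\bibitem{Mac} O.~Macchi. The coincidence approach to stochastic point processes. \emph{Adv. in Appl. Probab.} 7, 1975.

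\bibitem{OPR} G.~Oviedo, G.~Panizo and A.~F. Ram\'irez. Second order cubic corrections of large deviations for perturbed random walks. \emph{Electron. J. Probab.} 27, 2022.

\bibitem{Pov} A.~M. Povolotsky. On the integrability of zero-range chipping models with factorized steady states. \emph{J. Phys. A} 46, 2013.

\bibitem{RS} F.~Rassoul-Agha and T.~Sepp\"al\"ainen. An almost sure invariance principle for random walks in a space-time random environment. \emph{Probab. Theory Related Fields} 133, 2005.

\bibitem{RSY} F.~Rassoul-Agha, T.~Sepp\"al\"ainen and A.~Yilmaz. Quenched free energy and large deviations for random walks in random potentials. \emph{Comm. Pure Appl. Math.} 66, 2013.

\bibitem{Tsai} L.-C. Tsai. Exact lower-tail large deviations of the KPZ equation. \emph{Duke Math. J.} 171, 2022.

\end{thebibliography}

\end{document}
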